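\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\lmax}{\lambda_{\max}}

\title{\bf Channels built from approximate unitary $4$-designs have
superadditive classical Holevo capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hastings used Haar random unitaries to construct quantum channels with
superadditive Holevo capacity. Nema and Sen showed that the Haar measure on
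$n\times n$ unitaries can be replaced by an approximate design of order
$n^{2/3}$. We lower the order to $4$. Draw $(\log n)^{o(1)}$ independent
unitaries from an arbitrary approximate $4$-design, and consider the channel
that applies one of them at random and then discards a subsystem. With high
probability, this channel and its complex conjugate violate additivity of
minimum output R\'enyi $p$-entropy for all $1\le p\le\infty$ at once. Their
standard covariant extensions therefore have superadditive Holevo capacity.

In the model of Nema and Sen, a single unitary is the Stinespring dilation.
For that model we lower the order to $O(\log n/\log\log\log n)$, again for all
$p\ge1$. For a large constant output dimension we find the optimal order, which
is $\Theta(\log n)$. The lower bound comes from exact designs of logarithmic
order whose channels have a pure output with high probability.
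\end{abstract}

\section{Introduction}

The Holevo capacity $\chi$ of a quantum channel is the best rate of classical
communication achievable with product inputs. Shor~\cite{Shor} showed that its
additivity is equivalent to additivity of the minimum output von Neumann
entropy. Hayden and Winter~\cite{HW} disproved the R\'enyi analogue for every
$p>1$, and Hastings~\cite{Hastings} disproved the conjecture itself. These
arguments, and their refinements in \cite{ASW,BCN,Collins}, use Haar random
unitaries.

Nema and Sen~\cite{NS} asked how much of the Haar measure is needed. They proved
that an $n\times n$ unitary from any sufficiently accurate design of order
$O(n^{2/3})$ is likely to be the Stinespring dilation of a counterexample. For
R\'enyi entropies with $p>1$ they used order $n^{1.7}\log n$.

Since then, particular counterexamples have been fully derandomised. Derksen and
Lovitz~\cite{DL} gave explicit channels for $p>1$. For $p=1$, deterministic
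algorithms appear in \cite{LW,ZZCW1}, explicit channels in \cite{SG,CLW}, and a
five-qubit example in \cite{Fang}. Unbounded gaps \cite{Wang,CLW,SG} and
violations at all R\'enyi orders \cite{LLNW,ZZCW2} are also known. Each of these
works uses a particular ensemble or algebraic structure. The question of
\cite{NS} concerns \emph{every} ensemble with the right low moments, and we know
of no earlier theorem on it with an order below $n^{2/3}$. The closest method is
that of Shou and Gorshkov~\cite{SG}, which needs only finitely many trace
moments. It does not exclude exceptional inputs, but suppresses them with a
damping operator computed from the unitaries. We analyse channels with no such
correction.

In this paper we show that order $4$ is enough. Let $n=kd$, draw
$U_1,\dots,U_s$ independently from an approximate $4$-design on
$\C^k\otimes\C^d$, and put
\begin{equation}\label{eq:channel}
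\Phi(\rho):=\frac1s\sum_{j=1}^s\Tr_{\C^d}\big[U_j\rho U_j^\dagger\big].
\end{equation}
For $s=\lfloor k^{3/2}\rfloor$ and $k$ as small as
$\exp(O(\sqrt{\log\log n}))$, the pair $\Phi,\bar\Phi$ violates additivity for
all $p\ge1$ with high probability (Theorem~\ref{thm:four}). The von Neumann
entropy gap is $(\log n)^{-o(1)}$, compared with $n^{-1/3+o(1)}$ in \cite{NS}.
The channel of \cite{Fang} has a similar form, but it uses six specific
unitaries and reveals which one was applied.

The channel \eqref{eq:channel} uses several samples, whereas Nema and Sen use
one. We treat their model as well. There, order $O(\log n/\log\log\log n)$
suffices for all $p\ge1$, and order $O(\log n)$ gives a constant gap with
constant output dimension (Theorem~\ref{thm:single}). The latter order is
optimal. Whenever the output dimension is bounded and the input dimension is
proportional to $n$, there is an exact design of order $\Omega(\log n)$ that
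fails with high probability (Theorem~\ref{thm:lower}). All our results are
asymptotic, and the dimensions at which they apply are enormous.

We test the output of a channel against a net of observables, as is usual for
small output dimension. The net has $e^{O(k^2)}$ points, while a $4$-design
gives failure probabilities that are only inverse polynomial in $n$. We
therefore take $k^2=O(\log n)$. The Bell state beats product inputs in our
estimates only when $s\ll k^2$. So we must bound a sum of \emph{fewer than}
$\log n$ random matrices. The matrix Bernstein inequality gives nothing there,
and the universality bounds of Brailovskaya and van Handel~\cite{BvH}, which
Lancien~\cite{Lancien} applied to designs, need polylogarithmically many terms.
We instead run the Golden--Thompson argument of Ahlswede and Winter~\cite{AW} on
successively thinner layers at the top of the spectrum. The induction over
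layers is modelled on the analysis of balanced allocations~\cite{ABKU}.

Section~\ref{sec:prelim} collects notation and standard tools.
Section~\ref{sec:layers} proves the eigenvalue estimate, and
Section~\ref{sec:four} applies it to $4$-designs. Sections~\ref{sec:single}
and~\ref{sec:lower} give the upper and lower bounds for a single unitary.
Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. We write $\|\cdot\|$ for the operator norm,
$\|\cdot\|_2$ for the Frobenius norm, and $\tr:=\frac1n\Tr$ for the normalised
trace on $n\times n$ matrices. The standard maximally entangled state on
$\C^m\otimes\C^m$ is $\phi_m$. The adjoint of a channel $\Phi$ is $\Phi^*$, and
$\bar\Phi$ is the channel with complex conjugated Kraus operators.
``Sufficiently large'' always means larger than a universal constant.

\subsection{Entropies and channels}

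The R\'enyi entropy $S_p(\rho):=\frac1{1-p}\log\Tr\rho^p$ is non-increasing in
$p$. Its limits are the von Neumann entropy $S_1$ and
$S_\infty(\rho)=-\log\|\rho\|$. Put
$S_p^{\min}(\Phi):=\min_\rho S_p(\Phi(\rho))$. Since $\Phi$ and $\bar\Phi$ have
the same output spectra, the additivity gap of this pair is
\[
\Delta_p(\Phi):=2S_p^{\min}(\Phi)-S_p^{\min}(\Phi\otimes\bar\Phi).
\]

The following is the standard covariant extension; see \cite{Shor}.

\begin{fact}\label{fact:holevo}
Let $\Phi$ have output dimension $k$. Let $\Psi$ read an additional classical
label $z$, apply $\Phi$, and conjugate the output by the $z$th of the $k^2$ Weyl
operators. Then
$\chi(\Psi\otimes\bar\Psi)-\chi(\Psi)-\chi(\bar\Psi)\ge\Delta_1(\Phi)$.
\end{fact}
\begin{proof}
Every output of $\Psi$ is a mixture of unitary conjugates of outputs of $\Phi$,
so $\chi(\Psi)=\chi(\bar\Psi)\le\log k-S_1^{\min}(\Phi)$. An optimal input for
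$\Phi\otimes\bar\Phi$ with two uniformly random labels has maximally mixed
average output. Hence
$\chi(\Psi\otimes\bar\Psi)\ge2\log k-S_1^{\min}(\Phi\otimes\bar\Phi)$.
\end{proof}

\begin{fact}[\cite{HW}]\label{fact:HW}
Let $V:\C^m\to\C^k\otimes\C^d$ be an isometry and
$\Phi(\rho)=\Tr_{\C^d}[V\rho V^\dagger]$. Then $(\Phi\otimes\bar\Phi)(\phi_m)$
has an eigenvalue at least $m/(kd)$.
\end{fact}

Both constructions use Hastings' comparison of one copy with two copies. We
state it in a form that covers all $p\ge1$.

\begin{lemma}\label{lem:criterion}
Let $k$ be sufficiently large and $k^{-3/2}\le\tau\le2k^{-3/2}$. Suppose that a
channel $\Phi$ with output dimension $k$ satisfies the following.
\begin{itemize}
\item[(a)] $k\|\Phi(\rho)-I/k\|_2^2\le\beta:=(\tau\log k)/100$ for every state
$\rho$.
\item[(b)] Some output $\omega$ of $\Phi\otimes\bar\Phi$ has an eigenvalue at
least $\tau$.
\end{itemize}
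Then $\Delta_p(\Phi)\ge(\tau\log k)/3$ for all $1\le p\le\infty$.
\end{lemma}
\begin{proof}
Write the eigenvalues of $\Phi(\rho)$ as $(1+e_i)/k$. Then $\sum_ie_i=0$ and
$\sum_ie_i^2\le k\beta\le1/100$. For $|y|\le1/10$ we have
$(1+y)^5\le1+5y+12y^2$. Hence
\[
\log k-S_5(\Phi(\rho))\le\tfrac14\log(1+12\beta)\le3\beta,
\qquad
\log k-S_\infty(\Phi(\rho))\le\tfrac1{10}.
\]
The state $\omega$ is a mixture of a pure state, with weight $\tau$, and another
state. The binary entropy of $\tau$ is at most $\tau\log(e/\tau)$, so
\[
S_1(\omega)\le\tau\log(e/\tau)+2(1-\tau)\log k
\le2\log k-\tau\big(\tfrac12\log k-1\big).
\]
Also $S_5(\omega)\le\frac54\log(1/\tau)\le\frac{15}8\log k$. By monotonicity in
$p$, we get $\Delta_p\ge\tau(\frac12\log k-1)-6\beta$ for $p\le5$, and
$\Delta_p\ge\frac18\log k-\frac15$ for $p\ge5$. Both bounds exceed
$(\tau\log k)/3$ for large $k$.
\end{proof}

\subsection{Nets, concentration and designs}

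\begin{fact}[{\cite[Sections 4.2 and 4.4]{Vershynin}}]\label{fact:net}
The unit sphere of a $D$-dimensional real Euclidean space has an $\epsilon$-net
with at most $(1+2/\epsilon)^D$ points. If $H$ is Hermitian, then
$\|H\|\le2\max_\psi|\langle\psi,H\psi\rangle|$, where $\psi$ ranges over any
$\frac14$-net of the unit sphere.
\end{fact}

Fix a $\frac12$-net $\cN$ of the traceless Hermitian $k\times k$ matrices of
Frobenius norm one, with $|\cN|\le5^{k^2}$. Unit vectors at distance at most
$\frac12$ have inner product at least $\frac78$. So every channel with output
dimension $k$ satisfies
\begin{equation}\label{eq:net}
\|\Phi(\rho)-I/k\|_2\le\tfrac87\max_{A\in\cN}\Tr[A\,\Phi(\rho)]
\le\tfrac87\max_{A\in\cN}\lmax(\Phi^*(A)).
\end{equation}

\begin{fact}[{\cite[Theorem 4.4.27]{AGZ}}]\label{fact:levy}
Let $f:\U(n)\to\mathbb R$ be invariant under global phases and $L$-Lipschitz in
the Frobenius norm. Under the Haar measure,
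$\Pr[|f-\E f|\ge\lambda]\le2e^{-n\lambda^2/(4L^2)}$. In particular, $f$ has
variance at most $8L^2/n$.
\end{fact}

We use the same notion of design as \cite{NS}.

\begin{definition}[\cite{Low}]
A balanced monomial of degree $j$ is a product of $j$ entries of $U$ and $j$
entries of $\bar U$. A finitely supported distribution $\nu$ on $\U(n)$ is an
$\epsilon$-approximate $t$-design if the $\nu$-mean of each balanced monomial of
degree at most $t$ is within $\epsilon/n^t$ of its Haar mean. The design is exact
if $\epsilon=0$.
\end{definition}

If $f$ is a linear combination of such monomials, let $\alpha(f)$ be the sum of
the moduli of its coefficients. Then
\begin{equation}\label{eq:transfer}
|\E_\nu f-\E_{\Haar}f|\le\epsilon\,\alpha(f)/n^t .
\end{equation}

\section{An eigenvalue bound via layered analysis}\label{sec:layers}

We bound the top eigenvalue of $\sum_jU_j^\dagger MU_j$ for a fixed traceless
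$M$. Two lemmas are needed. The first is our only use of the $4$-design
property. It says that a new summand is small when compressed to a subspace of
small relative dimension. Throughout this section, $\gamma:=n^{-1/4}$.

\begin{lemma}\label{lem:statistics}
Let $n\ge2$, and let $M$ be a traceless Hermitian $n\times n$ matrix with
$\|M\|\le1$ and $\tr M^2\le v$. Fix a state $\rho$ and an orthogonal projection
$P$. Draw $U$ from an $n^{-8}$-approximate $4$-design $\nu$, and put
$X:=U^\dagger MU$. With probability at least $1-170n^{-1/2}$,
\[
\Tr[\rho X]\le\gamma\qquad\text{and}\qquad\Tr[\rho XPX]\le v\tr P+2\gamma .
\]
\end{lemma}
\begin{proof}
Let $f_1:=\Tr[\rho X]$ and $f_2:=\Tr[\rho XPX]$. Under the Haar measure,
$\E X=0$ and $\E[X\otimes X]=\frac{\Tr M^2}{n^2-1}(F-I/n)$, where $F$ is the
swap operator. Thus
\[
\E_{\Haar}[XPX]=\frac{\Tr M^2}{n^2-1}\Big((\Tr P)I-\frac Pn\Big),
\qquad
\mu:=\E_{\Haar}f_2\le v\tr P+\frac1{n^2-1}\le v\tr P+\gamma .
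\]
Since $\|\rho\|_2\le1$, the functions $f_1$ and $f_2$ have Lipschitz constants at
most $2$ and $4$. By Fact~\ref{fact:levy}, their Haar variances are at most
$32/n$ and $128/n$.

The moduli of the entries of $\rho$ sum to at most $n$. For each of $M$ and $P$
they sum to at most $n^{3/2}$. So $\alpha(f_1)\le n^{5/2}$ and
$\alpha(f_2)\le n^{11/2}$. As $0\le\mu\le1$, both $f_1^2$ and $(f_2-\mu)^2$ are
balanced of degree at most $4$, with $\alpha\le4n^{11}$. Now
\eqref{eq:transfer} gives $\E_\nu f_1^2\le36/n$ and
$\E_\nu(f_2-\mu)^2\le132/n$. Markov's inequality at level $\gamma^2$ finishes the
proof.
\end{proof}

The second lemma is deterministic. It confines the growth of an exponential
trace to the top of the spectrum, at the cost of a term $X^2/\delta$.

\begin{lemma}\label{lem:compression}
Let $S,X$ be Hermitian with $\|X\|\le1$. Let $\delta\ge1$ and $\theta>0$, and let
$P$ be the spectral projection of $S$ for $(x,\infty)$. With $Z:=X+X^2/\delta$,
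\[
\tr e^{\theta(S+X)}\le e^{\theta(x+2\delta)}
+\tr\big[Pe^{\theta S}e^{\theta PZP}\big].
\]
\end{lemma}
\begin{proof}
Put $Q:=I-P$ and $B:=\delta^{-1/2}QXP-\delta^{1/2}Q$. Expanding
$B^\dagger B\ge0$ gives
\[
PXQ+QXP\le\delta^{-1}PXQXP+\delta Q\le\delta^{-1}PX^2P+\delta Q .
\]
Since $P$ commutes with $S$ and $Q(S+X)Q\le(x+1)Q$, we obtain
\[
S+X\le P(S+Z)P+(x+2\delta)Q .
\]
The right side is block diagonal, and $\tr\exp$ is monotone. The $Q$ block
contributes at most $e^{\theta(x+2\delta)}$. On the $P$ block, apply the
Golden--Thompson inequality $\Tr e^{A+A'}\le\Tr[e^Ae^{A'}]$.
\end{proof}

\begin{proposition}\label{prop:layers}
Let $n$ be sufficiently large, and let $s\le\log n$ be a positive integer.
Suppose $1/s\le v\le1$ and $\max\{32,4\log(s+1)\}\le\delta\le s$. Let $M$ be
traceless and Hermitian with $\|M\|\le1$ and $\tr M^2\le v$. Draw
$U_1,\dots,U_s$ independently from an $n^{-8}$-approximate $4$-design. With
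probability at least $1-n^{-2/5}$,
\[
\lmax\Big(\sum_{j=1}^sU_j^\dagger MU_j\Big)\le\frac{3sv}{\delta}
+\delta\Big(11+\log\log(s+1)+\frac{3\log\log n}{\log(\delta/8)}\Big).
\]
\end{proposition}
\begin{proof}
\emph{Parameters.} Let $b:=4\log(s+1)$, so that $9\le b\le\delta$. For $i\ge1$
define
\[
u_i:=\min\{b(\delta/8)^{i-1},\,2\log n\},\qquad\theta_i:=u_i/\delta .
\]
Let $L$ be the first index with $u_L=2\log n$. Then
$L\le2+\log\log n/\log(\delta/8)$. Put
\[
h_1:=\log(2b)+2,\qquad h_{i+1}:=u_i-\log(s+1),\qquad
x_i:=\delta\,(h_1+3(i-1)).
\]
For $1\le i\le L$ we claim that
\begin{equation}\label{eq:params}
2\theta_ie^{2\theta_i}e^{-h_i}\le\frac1\delta,
\qquad
2\gamma+4\theta_ie^{2\theta_i}\gamma\le\frac v\delta .
\end{equation}
The first inequality says $\log(2u_i)+2\theta_i\le h_i$. For $i=1$ it follows
from $b\le\delta$. For $i>1$, write $u:=u_{i-1}\ge b$. Using $u_i\le\delta u/8$,
$\delta\le s$ and $\log u\le u/4$, we get
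\[
\log(2u_i)+2\theta_i\le\log(s+1)+u/2\le u-\log(s+1)=h_i .
\]
For the second inequality, $\theta_i\le(\log n)/16$, so the left side is
$O(n^{-1/8}\log n)$. The right side is at least $(\log n)^{-2}$.

\emph{The good event.} Let $X_j:=U_j^\dagger MU_j$ and
\[
S_j:=X_1+\dots+X_j-\frac{3vj}{\delta}I,\qquad S_0:=0 .
\]
Let $P_{i,j}$ be the spectral projection of $S_j$ for $(x_i,\infty)$. Put
$v_0:=\tr M^2$ and
\[
M':=\tfrac12\big(M+(M^2-v_0I)/\delta\big),\qquad X_j':=U_j^\dagger M'U_j .
\]
Then $X_j+X_j^2/\delta=2X_j'+(v_0/\delta)I$. The matrix $M'$ is traceless with
$\|M'\|\le1$. Also $\tr M'^2\le v$, because $\tr(M^2-v_0I)^2\le\tr M^4\le v$.

For each $j\le s$, condition on $U_1,\dots,U_{j-1}$ and apply
Lemma~\ref{lem:statistics} to $U_j$ with the following data.
\begin{itemize}
\item The matrix $M$, the projection $I$, and the state proportional to
$e^{S_{j-1}/\delta}$.
\item For each $i\le L$ with $P_{i,j-1}\ne0$: the matrix $M'$, the projection
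$P_{i,j-1}$, and the state proportional to $P_{i,j-1}e^{\theta_iS_{j-1}}$.
\end{itemize}
All these applications succeed except with probability
$170s(L+1)n^{-1/2}\le n^{-2/5}$. On that event we prove, by induction on $i$,
that
\begin{equation}\label{eq:induction}
\tr P_{i,j}\le e^{-h_i}\qquad(0\le j\le s,\ 1\le i\le L+1).
\end{equation}
We will use the scalar inequality $e^y\le1+y+\frac12y^2e^{|y|}$.

\emph{The first layer.} For the state $\rho$ proportional to
$e^{S_{j-1}/\delta}$, the bound $2\gamma\le v/\delta$ gives
\[
\Tr[\rho e^{X_j/\delta}]\le1+\frac\gamma\delta+\frac{v+2\gamma}{\delta^2}
\le e^{3v/\delta^2}.
\]
By Golden--Thompson,
$\tr e^{S_j/\delta}\le\tr e^{S_{j-1}/\delta}\le\dots\le1$. Hence
$\tr P_{1,j}\le e^{-x_1/\delta}=e^{-h_1}$.

\emph{From layer $i$ to layer $i+1$.} Write $\theta:=\theta_i$,
$F_j:=\tr e^{\theta S_j}$ and $P:=P_{i,j-1}$. If $P\ne0$, let $\rho$ be the state
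proportional to $Pe^{\theta S_{j-1}}$. It is supported on the range of $P$. The
induction hypothesis and \eqref{eq:params} give
\begin{align*}
\Tr[\rho e^{2\theta PX_j'P}]
&\le1+2\theta\Tr[\rho X_j']+2\theta^2e^{2\theta}\Tr[\rho X_j'PX_j']\\
&\le1+2\theta\gamma+2\theta^2e^{2\theta}(ve^{-h_i}+2\gamma)
\ \le\ 1+\frac{2\theta v}{\delta}.
\end{align*}
The scalar term $v_0/\delta$ contributes a further factor of at most
$e^{\theta v/\delta}$. So Lemma~\ref{lem:compression}, applied to $S_{j-1}$ and
$X_j$, yields
\[
F_j\le e^{-3\theta v/\delta}
\big(e^{\theta(x_i+2\delta)}+e^{3\theta v/\delta}F_{j-1}\big)
\le e^{\theta(x_i+2\delta)}+F_{j-1}.
\]
This also holds if $P=0$. Since $F_0=1$, we have
$F_j\le(s+1)e^{\theta(x_i+2\delta)}$ for all $j\le s$. Therefore
\[
\tr P_{i+1,j}\le e^{-\theta(x_i+3\delta)}F_j\le(s+1)e^{-u_i}=e^{-h_{i+1}},
\]
which proves \eqref{eq:induction}.

Finally, $\tr P_{L+1,s}\le(s+1)/n^2<1/n$, so $P_{L+1,s}=0$. Thus
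$\lmax(S_s)\le x_{L+1}=\delta(h_1+3L)$. Substituting the value of $h_1$ and the
bound on $L$ gives the proposition.
\end{proof}

\paragraph{Remark:}
Each layer raises the threshold by $3\delta$ and raises the fraction of
eigenvalues above it to a power of about $\delta/8$. The drift $3sv/\delta$ is
shared by all layers. The failure probability is polynomially small in $n$ at
every layer, including the first. This is what allows a union bound over $\cN$.

\section{Strict subadditivity of minimum output entropy for approximate
$4$-designs}\label{sec:four}

Let $n=kd$ be sufficiently large, with
\begin{equation}\label{eq:range}
\exp\big(160\sqrt{\log\log n}\big)\le k\le\tfrac15\sqrt{\log n},
\qquad s:=\lfloor k^{3/2}\rfloor .
\end{equation}
Let $\Phi$ be the channel \eqref{eq:channel}, with the $U_j$ drawn independently
from an $n^{-8}$-approximate $4$-design. We verify the hypotheses of
Lemma~\ref{lem:criterion} with $\tau:=1/s$.

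In Step~I we treat one copy. Fix $A\in\cN$ and put $M:=A\otimes I_d$. This matrix
is traceless, with $\|M\|\le1$ and $\tr M^2=1/k$, and
$\Phi^*(A)=\frac1s\sum_jU_j^\dagger MU_j$. Set
\[
v:=\frac1k,\qquad\sigma:=\sqrt{s/k},\qquad\delta:=\frac{80\,\sigma}{\sqrt{\log k}}.
\]
By \eqref{eq:range}, $k$ is large when $n$ is. Since $\delta=k^{1/4-o(1)}$, the
hypotheses of Proposition~\ref{prop:layers} hold, and
$\log(\delta/8)\ge\frac15\log k$. Also $\log\log n\le(\log k)^2/160^2$. So the
bracket in Proposition~\ref{prop:layers} is at most
\[
11+\log\log(s+1)+\frac{15\log k}{160^2}\le\frac{\log k}{1600}.
\]
Except with probability $n^{-2/5}$, it follows that
\[
s\,\lmax(\Phi^*(A))\le\frac{3\sigma^2}{\delta}+\frac{\delta\log k}{1600}
=\frac7{80}\,\sigma\sqrt{\log k}.
\]
The upper bound on $k$ gives $|\cN|\le5^{k^2}\le n^{1/15}$. So this estimate
holds for all $A\in\cN$ except with probability $n^{-1/3}$. In that case
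\eqref{eq:net} shows that every state $\rho$ satisfies
\begin{equation}\label{eq:onecopy}
k\|\Phi(\rho)-I/k\|_2^2\le k\Big(\frac{\sigma\sqrt{\log k}}{10s}\Big)^2
=\frac{\log k}{100s}.
\end{equation}

In Step~II we treat two copies. The state $(\Phi\otimes\bar\Phi)(\phi_n)$ is an
average of $s^2$ states, indexed by pairs $(j,j')$. The unitary
$U_j\otimes\bar U_j$ fixes $\phi_n$, and tracing out both copies of $\C^d$ turns
$\phi_n$ into $\phi_k$. So each of the $s$ terms with $j=j'$ equals $\phi_k$, and
\begin{equation}\label{eq:twocopy}
(\Phi\otimes\bar\Phi)(\phi_n)\ge\frac1s\,\phi_k .
\end{equation}

\begin{theorem}\label{thm:four}
Let $n=kd$ be sufficiently large, and let $k$ and $s$ satisfy \eqref{eq:range}.
Draw $U_1,\dots,U_s$ independently from any $n^{-8}$-approximate unitary
$4$-design on $\C^n$. With probability at least $1-n^{-1/3}$, the channel
\eqref{eq:channel} satisfies
\[
S_p^{\min}(\Phi\otimes\bar\Phi)\le S_p^{\min}(\Phi)+S_p^{\min}(\bar\Phi)
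-\frac{\log k}{3s}\qquad\text{for all }1\le p\le\infty .
\]
Its extension $\Psi$ from Fact~\ref{fact:holevo} then satisfies
$\chi(\Psi\otimes\bar\Psi)\ge\chi(\Psi)+\chi(\bar\Psi)+(\log k)/(3s)$.
\end{theorem}
\begin{proof}
We have $k^{-3/2}\le1/s\le2k^{-3/2}$. Inequalities \eqref{eq:onecopy} and
\eqref{eq:twocopy} are hypotheses (a) and (b) of Lemma~\ref{lem:criterion}. Apply
that lemma and Fact~\ref{fact:holevo}.
\end{proof}

\paragraph{Remark:}
For $n=2^q$, take $k$ to be the smallest power of two allowed by
\eqref{eq:range}. Then $s=\exp(O(\sqrt{\log q}))=q^{o(1)}$, and the output has
$O(\sqrt{\log q})$ qubits. Local random circuits of size polynomial in $q$ form
$4$-designs of the required accuracy~\cite{BHH}. Hence the theorem applies to
them. (Our proof does not use the finiteness of the support.)

\section{Strict subadditivity for a single unitary from a design of
sublogarithmic order}\label{sec:single}

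We now turn to the model of \cite{NS}. For a unitary $U$ on $\C^k\otimes\C^d$,
let $V$ consist of its first $m$ columns, and put
\[
\Phi_U(\rho):=\Tr_{\C^d}[V\rho V^\dagger],\qquad n:=kd,\qquad\tau:=m/n .
\]
Nema and Sen take a net of the inputs, which has $e^{\Theta(m)}$ points. We
instead transfer a trace moment of $\Phi_U^*(A)$ for each $A\in\cN$, using Low's
moment method~\cite{Low}. The Haar estimate that we need is of a standard kind.

\begin{lemma}\label{lem:haar}
Let $2\le m\le d/4$ and $A\in\cN$, and put $H:=V^\dagger(A\otimes I_d)V$. For
$0<t\le6m$,
\[
\E_{\Haar}\|H\|^t\le\big(12\sqrt{\tau/k}\big)^t .
\]
\end{lemma}
\begin{proof}
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $M:=A\otimes I_d$. Then
$\sum_i\mu_i=0$, $\sum_i\mu_i^2=d$ and $|\mu_i|\le1$. A standard complex Gaussian
vector $g\in\C^n$ equals $\|g\|z$, where $z$ is a uniform unit vector independent
of $\|g\|$, and $\E\|g\|^2=n$. For $|\lambda|\le\frac12$, Jensen's inequality
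gives
\[
\E e^{\lambda n\langle z,Mz\rangle}\le\E e^{\lambda\langle g,Mg\rangle}
=\prod_i(1-\lambda\mu_i)^{-1}\le e^{\lambda^2d}.
\]
The last step uses $-\log(1-y)\le y+y^2$ for $|y|\le\frac12$. For each fixed unit
vector $\psi\in\C^m$, the vector $V\psi$ is uniform. Take $\lambda=\pm\sqrt{m/d}$
and sum over a $\frac14$-net of size at most $9^{2m}$. With
$y:=\|H\|/(2\sqrt{\tau/k})$, Fact~\ref{fact:net} yields
\[
\E e^{my}\le2\cdot9^{2m}e^m\le e^{6m}.
\]
Since $y/6\le e^{y/6-1}$, another use of Jensen's inequality gives
$\E(y/6)^t\le(\E e^{m(y-6)})^{t/(6m)}\le1$.
\end{proof}

\begin{theorem}\label{thm:single}
There is a universal constant $k_0$ with the following property. Let $n=kd$ with
$k_0\le k\le\sqrt{\log n}$, and let $m:=\lceil nk^{-3/2}\rceil$. Let $t$ be the
least even integer with
\[
t\ge\frac{16\log n}{\log\log k}.
\]
Draw $U$ from any $n^{-2t}$-approximate unitary $t$-design $\nu$. With
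probability at least $1-1/n$,
\[
\Delta_p(\Phi_U)\ge\frac{\log k}{3k^{3/2}}\qquad\text{for all }1\le p\le\infty .
\]
\end{theorem}
\begin{proof}
For large $k_0$ we have $k^{-3/2}\le\tau\le2k^{-3/2}$, $2\le m\le d/4$ and
$t\le6m$. Fix $A\in\cN$ and let $H:=\Phi_U^*(A)$. Each entry of $H$ is balanced
of degree one, with $\alpha\le dk=n$. So $\Tr H^t$ is balanced of degree $t$,
with $\alpha\le(mn)^t$. As $t$ is even, \eqref{eq:transfer} and
Lemma~\ref{lem:haar} give
\[
\E_\nu\|H\|^t\le\E_\nu\Tr H^t\le m\big(12\sqrt{\tau/k}\big)^t+n^{-t}
\le n\big(12\sqrt{\tau/k}\big)^t .
\]
Put $K:=(\log k)^{1/4}$, so that $K^t\ge n^4$. By Markov's inequality,
$\|\Phi_U^*(A)\|\le12K\sqrt{\tau/k}$ for all $A\in\cN$, except with probability
$5^{k^2}nK^{-t}\le1/n$. Then \eqref{eq:net} gives
\[
k\|\Phi_U(\rho)-I/k\|_2^2\le189\,\tau\sqrt{\log k}\le\frac{\tau\log k}{100}
\]
for every $\rho$, provided $k_0$ is large. This is hypothesis (a) of
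Lemma~\ref{lem:criterion}. Hypothesis (b) is Fact~\ref{fact:HW}.
\end{proof}

\paragraph{Remark:}
Taking $k=\Theta(\sqrt{\log n})$ gives $t=O(\log n/\log\log\log n)$. Taking $k$
constant gives $t=O(\log n)$ and a gap independent of $n$. In both cases
Fact~\ref{fact:holevo} turns the gap into superadditivity of Holevo capacity.

\section{Logarithmic order is necessary for a single unitary}\label{sec:lower}

We keep the notation $\Phi_U$, now for arbitrary $k\ge2$, $d$ and $m$. Put
$r:=\min\{m,d\}$ and $\kappa:=n/r$. Order the basis so that the first $d$
coordinates span $e_1\otimes\C^d$. Let $x_1\le\dots\le x_r$ be the squared
singular values of the upper left $d\times m$ corner of $U$. If $x_r=1$, then
the range of $V$ contains a unit vector of $e_1\otimes\C^d$, so $\Phi_U$ has a
pure output. Our plan is to move $x_r$ to $1$ without changing any moment of
order at most $t$.

Assume for now that $m+d\le n$, and write $x_i=\sin^2(\varphi_i/2)$ with
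$\varphi_i\in[0,\pi]$. We need three classical facts.

\begin{fact}[Cosine--sine decomposition, \cite{PS}]\label{fact:cs}
Let $G_1:=\U(d)\times\U(n-d)$ and $G_2:=\U(m)\times\U(n-m)$. The double cosets
$G_1UG_2$ correspond bijectively to multisets $x$ of $r$ points of $[0,1]$. The
double coset of $x$ contains a matrix $R(x)$ which, up to fixed permutations of
rows and columns, is the direct sum of an identity matrix and the $r$ blocks
$\left(\begin{smallmatrix}a_i&-b_i\\b_i&a_i\end{smallmatrix}\right)$. Here
$a_i,b_i$ are any reals with $a_i^2=x_i$ and $b_i^2=1-x_i$.
\end{fact}

\begin{fact}[Jacobi ensemble, \cite{CollinsJacobi,Forrester}]\label{fact:jacobi}
For Haar random $U$, the unordered $x_i$ have density proportional to
$\prod_{i<j}(x_i-x_j)^2\prod_iw(x_i)$, where $w(x):=x^{|m-d|}(1-x)^{n-m-d}$. They
form a determinantal process with kernel
$K(x,y)=\sqrt{w(x)w(y)}\sum_{j=0}^{r-1}Q_j(x)Q_j(y)$, where the $Q_j$ are the
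orthonormal polynomials for $w$ on $[0,1]$.
\end{fact}

\begin{fact}[\cite{Richter}]\label{fact:richter}
Given finitely many integrable functions on a probability space, there is a
finitely supported probability measure that gives each of them the same
integral.
\end{fact}

\begin{lemma}\label{lem:powersums}
Let $f$ be a balanced monomial of degree at most $t$. For independent Haar random
$K_1\in G_1$ and $K_2\in G_2$, the mean $\E f(K_1R(x)K_2)$ depends only on the
power sums $\sum_ix_i^j$ with $1\le j\le t$.
\end{lemma}
\begin{proof}
The mean is a polynomial of degree at most $2t$ in the $a_i,b_i$. By
Fact~\ref{fact:cs}, its value is unchanged by sign changes of these variables and
by permutations of the pairs $(a_i,b_i)$. Averaging the polynomial over these
symmetries expresses it as a symmetric polynomial of degree at most $t$ in the
$x_i$. Such a polynomial is a function of the first $t$ power sums.
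\end{proof}

\begin{lemma}\label{lem:cluster}
For Haar random $U$, the number of angles $\varphi_i$ in an interval of length
$\ell$ has mean and variance at most $n\ell$.
\end{lemma}
\begin{proof}
For a determinantal process with a symmetric kernel, the variance of a count is
at most its mean. To bound the mean, fix $x_0=\sin^2(\varphi_0/2)$ and let
\[
G(x):=w(x)\,\frac{\big(\sum_jQ_j(x_0)Q_j(x)\big)^2}{\sum_jQ_j(x_0)^2}.
\]
This polynomial has degree at most $n-2$ and is nonnegative on $[0,1]$. It
satisfies $\int_0^1G=1$ and $G(x_0)=K(x_0,x_0)$. So
$h(\varphi):=\frac12G(\sin^2(\varphi/2))\sin\varphi$ is a trigonometric
polynomial of degree at most $n-1$, with $\int_{-\pi}^\pi|h|=2$. Each of its
$2n-1$ Fourier coefficients has modulus at most $1/\pi$. Hence
$h(\varphi_0)\le n$, and $h(\varphi_0)$ is the intensity of the angles at
$\varphi_0$.
\end{proof}

The next lemma pushes one point upwards, using $t$ well separated points to
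compensate.

\begin{lemma}\label{lem:push}
Put $T:=t+1$. Let $0=y_0<y_1<\dots<y_T\le1$ have all consecutive gaps at least
$\xi$, and let $0<c_0<T!\,(\xi/4)^T$. Then there are $y_1',\dots,y_T'\in[0,1]$
with the same first $t$ power sums as $y_1,\dots,y_T$ and with
$y_T'\ge\min\{1,y_T+c_0\}$.
\end{lemma}
\begin{proof}
Let $q(z):=\prod_{i=1}^T(z-y_i)$. At a point $z=y_i\pm\xi/2$, the $j$th nearest
root on either side is at distance at least $(j-\frac12)\xi$. So the $j$th
nearest root overall is at distance at least $j\xi/4$, and $|q(z)|>c_0$. For
$0\le c\le c_0$, the polynomial $q-c$ therefore has exactly one root $y_i(c)$ in
each interval $(y_i-\xi/2,y_i+\xi/2)$. These roots are continuous in $c$, the
first $t$ of them lie in $[0,1]$, and $y_T(c)\ge y_T$. Only the constant
coefficient of $q$ has changed. By Newton's identities, the first $t$ power sums
of the roots do not depend on $c$.

If $y_T(c_0)\ge1$, choose $c$ with $y_T(c)=1$. Otherwise choose $c=c_0$. In that
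case every factor of $q(y_T(c_0))$ lies in $[0,1]$, so
$c_0=q(y_T(c_0))\le y_T(c_0)-y_T$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n=kd$ with $k\ge2$, let $1\le m\le n$, and put $r:=\min\{m,d\}$. Suppose
that the integer $t\ge1$ satisfies
\[
r\ge(200\,n/r)^{2t+2}.
\]
Then there is an exact unitary $t$-design under which $\Phi_U$ has a pure output
with probability at least $1-r^{-1/2}$. For such $U$ we have
$\Delta_p(\Phi_U)=0$ for every $p$.
\end{theorem}
\begin{proof}
If $\Phi_U$ has a pure output, then so do $\bar\Phi_U$ and
$\Phi_U\otimes\bar\Phi_U$. This gives the last assertion. If $m+d>n$, the range
of $V$ meets $e_1\otimes\C^d$ nontrivially for every $U$, and any exact design
works. So assume $m+d\le n$, and put
\[
T:=t+1,\qquad J:=\lceil32\kappa T\rceil\le33\kappa T,\qquad
g:=\Big\lfloor\frac r{3T}\Big\rfloor\ge\frac r{4T}.
\]

\emph{Separation.} Draw $U$ from the Haar measure, and cut $[0,\pi]$ into $J$
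equal cells. Call $x$ good if each cell contains at most $4n/J$ angles. By
Lemma~\ref{lem:cluster} and Chebyshev's inequality, $x$ fails to be good with
probability at most
\[
\frac{5J^2}{n}\le\frac{5445\,\kappa T^2}{r}\le r^{-1/2}.
\]
If $x$ is good, an interval of length $\pi/J$ contains at most $8n/J\le g$
angles. So $\varphi_{i+g}-\varphi_i\ge\pi/J$ for all $i\le r-g$.

For $1\le l\le g$, form the $t$-tuple of points with indices $l+(T+j)g$, where
$0\le j<t$. These $g$ tuples are disjoint, and their indices lie between $Tg+1$
and $r-Tg$. Their angles therefore lie in $[\eta,\varphi_r-\eta]$, where
$\eta:=\pi/(33\kappa)\le T\pi/J$. We now use
\[
\sin^2\frac\varphi2-\sin^2\frac{\varphi'}2
=\sin\frac{\varphi+\varphi'}2\,\sin\frac{\varphi-\varphi'}2,
\qquad\sin y\ge\frac{2y}\pi\quad(0\le y\le\pi/2).
\]
Two points of one tuple differ by at least $\frac2{33\kappa}\cdot\frac1J$. Each
point of a tuple is at distance at least $\sin^2(\eta/2)\ge(33\kappa)^{-2}$ from
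both $0$ and $x_r$. All these distances are at least $\xi:=1/(600\kappa^2T)$.

\emph{Moving the top point.} Let $c_0:=(81\kappa)^{-2T}$. Since $T!\ge(T/e)^T$,
we have
\[
T!\,(\xi/4)^T\ge(2400e\kappa^2)^{-T}>c_0 .
\]
Apply Lemma~\ref{lem:push} to the first tuple together with $x_r$. Then apply it
to the second tuple together with the new top point, and so on. The top point
only moves up, so it stays at least $\xi$ above every unused tuple. Each step
either brings it to $1$ or raises it by at least $c_0$. Since
\[
gc_0\ge\frac{(200/81)^{2T}}{4T}\ge1,
\]
it reaches $1$ within $g$ steps. We obtain a multiset $x'\subset[0,1]$ that
contains $1$ and has the same first $t$ power sums as $x$. If $x$ is not good,
put $x':=x$. With the choices made in Lemma~\ref{lem:push}, the map
$x\mapsto x'$ is measurable.

\emph{The design.} Let $K_1\in G_1$ and $K_2\in G_2$ be Haar random and
independent of $x$ and of each other. By invariance of the Haar measure,
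$K_1R(x)K_2$ is Haar distributed on $\U(n)$. By Lemma~\ref{lem:powersums},
$U':=K_1R(x')K_2$ gives every balanced monomial of degree at most $t$ its Haar
mean. Moreover, $\Phi_{U'}$ has a pure output whenever $x$ is good. Apply
Fact~\ref{fact:richter} to the real and imaginary parts of these monomials and to
the indicator of this event. The result is a finitely supported design with the
stated property.
\end{proof}

\paragraph{Remark:}
If $k$ is bounded and $m=\Omega(n)$, Theorem~\ref{thm:lower} applies with
$t=\Omega(\log n)$. For the dimensions of Theorem~\ref{thm:single}, we have $r=m$
and $n/r\le k^{3/2}$, so it applies with $t=\lfloor\log n/(4\log k)\rfloor$ once
$k_0$ is large. Let $t^*$ be the least order at which every exact design gives a
violation with probability at least $\frac12$ in those dimensions. Then
\[
\frac{\log n}{4\log k}\ \le\ t^*\ \le\ \frac{16\log n}{\log\log k}+2 .
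\]
For each fixed $k\ge k_0$, this gives $t^*=\Theta(\log n)$.

\section{Conclusion}\label{sec:conclusion}

A mixture of $(\log n)^{o(1)}$ samples from any approximate $4$-design violates
additivity for every $p\ge1$ with high probability. A single sample does so at
order $o(\log n)$, in place of the orders $n^{2/3}$ and $n^{1.7}\log n$ of
\cite{NS}. For a single sample and a large constant output dimension, the optimal
order is $\Theta(\log n)$.

Several questions remain. We do not know whether $2$-designs or $3$-designs
suffice in Theorem~\ref{thm:four}; the fourth moment enters only through the
variance bound in Lemma~\ref{lem:statistics}. We also do not know whether a
bounded number of samples from every $4$-design is enough, which would give a
constant gap. For a single unitary, our bounds do not match when $k$ grows, and
Theorem~\ref{thm:lower} gives no growing lower bound when $n/\min\{m,d\}$ is a
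power of $n$.

\end{document}
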